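\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Long-range spin canting from randomly placed holes in the CE phase of
$Nd_{0.5}Ca_{0.5}MnO_{3+\delta}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The angle $\theta$ between the moments of adjacent $(0\;0\;1)$ planes of
$Nd_{0.5}Ca_{0.5}MnO_{3+\delta}$ falls quickly with $\delta$, and this has
been taken to show that the extra holes are not randomly distributed. We study
a classical spin model of the CE phase with a density $p=2\delta$ of bound
holes, each shared by two planes. If the zigzag chains are stiff enough, or the
holes extended enough along them, we prove that independently placed holes
produce long-range canted order at zero and low temperature. Both observed
families of magnetic peaks appear, and $\cos(\theta/2)=tp/4J_c$ up to a
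controlled error, where $t$ is the hopping and $J_c$ the superexchange along
$c$. For arbitrary couplings we prove that no arrangement of the holes raises
the interplane chirality above $tp/2J_c$, and that holes stacked in columns or
$(0\;1\;0)$ sheets cant the ground state less than this law predicts. The
canting is therefore not, by itself, evidence for a grouping of the defects.
\end{abstract}
\maketitle

Many half-doped manganites order at low temperature in the CE magnetic
structure, which is closely tied to their charge order (CO) and orbital
order~\cite{Wollan55}. Each $(0\;0\;1)$ plane consists of ferromagnetic (FM)
zigzag chains with antiferromagnetic (AFM) coupling between them, and the
planes are stacked antiferromagnetically. The same planes stacked
ferromagnetically form the pseudo-CE structure~\cite{Jirak85}. These orders are
sensitive to the $Mn$ valence. Barnab\'e {\em et al.}~\cite{Barnabe98} found
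that excess $Mn^{+4}$ makes the CO incommensurate, and attributed this to
ordered $(0\;1\;0)$ sheets. Frontera {\em et al.}~\cite{Frontera00} observed CE
and pseudo-CE peaks together in $Nd_{0.5}Ca_{0.5}MnO_{3+\delta}$. They refined a
canted structure with $\theta=150^\circ$ for $\delta=0.02(1)$ and
$\theta=130^\circ$ for $\delta=0.04(1)$. They argued that random holes could
only disorder the CE structure, so that the holes must form spatial
sub-structures which enhance their effect.

Theory has not settled this point. De Gennes~\cite{deGennes60} showed
variationally that double exchange cants an antiferromagnet, with
$\cos(\theta/2)$ linear in the carrier density, and argued that bound carriers
have a similar average effect. For mobile carriers the uniform state can be
unstable to phase separation~\cite{Kagan99}. C\'epas {\em et
al.}~\cite{Cepas06} found that holes added to the CE phase self-trap and leave
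it uncanted. The work closest to ours is that of Scaramucci {\em et
al.}~\cite{Scara18,Scara20}, who obtained spiral and fan states from
frustrating bonds parallel to $c$. Their rigorous statements concern periodic
arrays of impurities. Random positions were treated through an approximate
dipolar Ising model and by simulation. The difficulty is that each defect can
cant its surroundings in either sense, while the interaction between defects is
frustrated. Order induced by quenched disorder has been proved for uniaxial
random fields~\cite{Crawford14}, but we know of no such proof for canting by
random bound carriers.

In this report we give that proof for a model of the CE phase, with no ansatz
for the spin configuration (Theorem 1). The limiting angle is that of de
Gennes. What is new is that it survives quenched random positions, with true
long-range order. We then bound what any grouping of the holes can achieve, for
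all values of the couplings (Theorems 2 and 3).

\medskip

We label the $Mn$ sites by $i=(j,k,q)$. Here $q$ numbers the planes, $k$ the
zigzag chains in a plane and $j$ the position along a chain, with $Mn^{+3}$ at
odd $j$. Every in-plane bond joins positions $j$ and $j+1$, and for each $j$
exactly one such bond joins chains $k$ and $k+1$. The spins are classical unit
vectors $\mathbf S_i=(-1)^k\mathbf n_i$, so a perfect CE plane has constant
$\mathbf n_i$. We call a bond $e$ along $c$ a {\em rung}. If $\mathbf n$ and
$\mathbf n'$ are the vectors at its lower and upper ends, we put
$\mathbf a=(\mathbf n+\mathbf n')/2$ and $\mathbf b=(\mathbf n-\mathbf n')/2$.
Thus $|\mathbf a|=\cos(\theta_e/2)$ and $|\mathbf a|^2+|\mathbf b|^2=1$.

Our physical assumption is that a hole is shared by two adjacent planes. This is
natural for a hole bound to a $Nd$ or $Ca$ vacancy, which lies on the mirror
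plane between them. Such a hole has the double-exchange energy
$-t\cos(\theta_e/2)$~\cite{AH55}. If rung $e$ carries a hole density
$\rho_e\ge0$, the Hamiltonian is
\begin{equation}
H=\sum_{\langle ii'\rangle}\frac{J_{ii'}}2|\mathbf n_i-\mathbf n_{i'}|^2
+\sum_e\Big[\sum_{\alpha=x,y,z}J_\alpha n^\alpha n'^\alpha
-t\rho_e|\mathbf a|\Big].
\label{H}
\end{equation}
The first sum runs over in-plane bonds, with $J_{ii'}=J_F>0$ along the chains
and $J_{ii'}=J_A>0$ between them. We take $J_x>J_y>J_z>0$. This anisotropy may
be weak; it places the CE component in the plane and the pseudo-CE component
along $z\parallel c$. We write $J_c=(J_x+J_z)/2$ and set $k_B=1$.

The sample has $N$ sites and free boundaries. It consists of $L+1$ planes, each
with $L$ chains of $\xi L$ sites, where $\xi$ is specified below. The two outer
planes carry half the in-plane couplings, so $H$ is a sum over $L$ bilayers.
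With $\sigma_i=(-1)^q$, the amplitudes of the CE peaks (odd Miller index $l$)
and of the pseudo-CE peaks (even $l$) are
\[
m_1=\frac1N\sum_i\sigma_in_i^x,\qquad m_2=\frac1N\sum_in_i^z .
\]
For a mean hole density $p$ per rung we define
\begin{equation}
s=\frac{tp}{4J_c},\qquad \bar s=\sqrt{1-s^2},\qquad
\mathbf n_i^*=(\sigma_i\bar s,\,0,\,s),
\label{law}
\end{equation}
and we assume $0<s<1$. The configuration $\mathbf n^*$ is the type of structure
refined in Ref.~\cite{Frontera00}, with $\cos(\theta/2)=s$. The energy is
invariant under the four-element group $G$ generated by the sign reversals of
$n^x$ and of $n^z$.

For random holes, each $Mn^{+3}$ rung is occupied independently with
probability $2p<1$. We consider two cases.

(a) {\em Point-like holes.} Here $\rho_e=1$ on occupied rungs and $\rho_e=0$
elsewhere. We let $\xi$ be the largest even integer not exceeding
$\max(2,\sqrt{J_F/J_c})$, and put $\eta=1/(p\xi)$. Thus $1/\eta$ is the number
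of holes in one magnetic healing length of a chain.

(b) {\em Extended holes.} Each hole is spread evenly over $\ell$ rungs of its
chain, with $\ell$ even. That is, $\ell\rho_e$ is the number of occupied rungs
among the $\ell$ consecutive rungs ending at $e$, the occupations being defined
beyond the chain ends too. The exchange constants are arbitrary. We put $\xi=2$
and $\eta=1/\ell$.

We write $\E$ for the average over hole positions and $\langle\cdot\rangle$ for
the thermal average. At $T=0$ the latter means the value in any ground state.

\medskip

{\bf Theorem 1.} {\em Let $\tau=(T/J_c)\ln(e+J_F/T)$, with $\tau=0$ at $T=0$.
For every sample size and temperature,
\begin{equation}
\E\Big\langle\min_{g\in G}\frac1N\sum_i|\mathbf n_i-g\mathbf n_i^*|^2
\Big\rangle\le C(\eta+\tau).
\label{main}
\end{equation}
In particular,
$\E\langle(|m_1|-\bar s)^2+(|m_2|-s)^2\rangle\le C(\eta+\tau)$. In case {\rm (a)}
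the constant $C$ depends only on $s$, $J_A/J_c$ and the ratios $J_\alpha/J_c$.
In case {\rm (b)} it also depends on $p$ and $J_F/J_c$.}

\smallskip

A single $g$ serves the whole sample, and $C$ does not depend on $L$. Hence for
small $\eta$ and $\tau$ both families of peaks are Bragg peaks. The proof is a
coarse-grained Peierls argument, of the kind used for Kac
models~\cite{Peierls}. Below, $C$ and $c$ denote positive constants with the
dependence just stated. The left side of Eq.~(\ref{main}) is at most 4, so we
may assume that $\eta$ and $\tau$ are small. Then $J_F/(J_c\xi^2)$ lies between
two constants, and $t\le CJ_F$.

(i) {\em Blocks.} Using $n^\alpha n'^\alpha=a_\alpha^2-b_\alpha^2$, the energy of
a rung with $\rho_e=p$ is $-J_x-2J_cs^2+w$, where
\begin{equation}
w=2J_c(|\mathbf a|-s)^2+(J_x-J_z)(a_x^2+b_z^2)+(J_y-J_z)a_y^2+(J_x-J_y)b_y^2 .
\label{w}
\end{equation}
This vanishes only for $\mathbf a=\pm s\hat{\mathbf z}$ and
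$\mathbf b=\pm\bar s\hat{\mathbf x}$, which are the four states $g\mathbf n^*$.
We also have $\big||\mathbf b|-\bar s\big|\le2\big||\mathbf a|-s\big|/\bar s$.
Therefore $w/J_c$ is bounded above and below by constant multiples of the
squared distance from $(\mathbf n,\mathbf n')$ to the nearest of these states.

Cut each row of rungs (fixed $k$ and $q$) into {\em blocks} $Q$ of $\xi$
consecutive rungs. A block is a ladder with $2\xi$ sites. The blocks form an
$L\times L\times L$ cube, in which we use the maximum distance. Blocks at
distance 1 are called adjacent. Let $J_c\xi\ep_Q$ be the sum of $w$ over the
rungs of $Q$, plus half the energy $\frac12J_{ii'}|\mathbf n_i-\mathbf n_{i'}|^2$
of every in-plane bond that leaves a site of $Q$ towards larger $j$ (using the
full couplings $J_F$, $J_A$). Then
\begin{equation}
H=H(\mathbf n^*)+J_c\xi\sum_Q(\ep_Q-\nu_Q),\qquad
\nu_Q=\frac{4s}{p\xi}\sum_{e\in Q}(\rho_e-p)(|\mathbf a_e|-s).
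\label{split}
\end{equation}
By the Schwarz inequality, the total variation of $\mathbf n$ along each leg of
$Q$ is at most $C\sqrt{\ep_Q}$. Some rung of $Q$ has $w\le J_c\ep_Q$. Hence
there is a $g\in G$ with
\begin{equation}
|\mathbf n_i-g\mathbf n_i^*|\le C\sqrt{\ep_Q}\quad\text{on all sites of }Q.
\label{point}
\end{equation}

Fix a small constant $\kappa$. If $\ep_Q\le\kappa$, this $g$ is unique, and we
call it the {\em label} of $Q$. Two such blocks that share a face of the block
lattice have the same label. Along $c$ they share sites. Along a chain they are
joined by a bond $J_F$. Across chains they are joined by at least $\xi-1$ bonds
$J_A$, on one of which $|\mathbf n_i-\mathbf n_{i'}|^2\le C\kappa$.

(ii) {\em The effect of the disorder on one block.} Let $p\xi d_Q$ be the
largest modulus of the partial sums of $\rho_e-p$ along $Q$, and let
$h_Q=\min(d_Q^2,d_Q)$. Summation by parts and step (i) give
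$|\nu_Q|\le Cd_Q\sqrt{\ep_Q}$. We also have the direct bound
$|\nu_Q|\le4(2+d_Q)$. Using the first for $d_Q\le1$ and the second for $d_Q>1$,
we obtain, for every spin configuration,
\begin{equation}
|\nu_Q|\le\tfrac12\ep_Q+Ch_Q .
\label{noise}
\end{equation}

(iii) {\em Contours.} Call $Q$ {\em good} if the sum of $\ep_{Q'}$ over all
$Q'$ within distance 1 of $Q$ is at most $\kappa$, and {\em bad} otherwise.
Adjacent good blocks have the same label. Let $\gamma(Q)$ be the label if $Q$ is
good, and the identity if $Q$ is bad.

Let $R$ be a constant, fixed in step (iv). A set $\Gamma$ of $|\Gamma|$ blocks
is {\em linked} if it is connected by steps of length at most $2R$. A {\em
contour} is a maximal linked set of bad blocks. We write $U_r$ for the set of
blocks within distance $r$ of $\Gamma$. For a contour, $U_R$ is connected and
all blocks of $U_R\setminus\Gamma$ are good.

Each contour $\Gamma$ has a $G$-valued function $g_\Gamma$ on the blocks with
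two properties. It equals $\gamma$ on $U_R$, and it takes equal values on
adjacent blocks outside $\Gamma$. To construct it we use a cycle argument
(cf.~Ref.~\cite{Timar13}). For adjacent blocks put
$\omega(Q,Q')=\gamma(Q)\gamma(Q')$ if one of them is in $\Gamma$, and
$\omega=1$ otherwise. The group $G$ is abelian with $g^2=1$, so the product of
$\omega$ around any three mutually adjacent blocks is 1. These triangles
generate all cycles in the cube. Hence
$\omega(Q,Q')=g_\Gamma(Q)g_\Gamma(Q')$ for some $g_\Gamma$. The product
$g_\Gamma\gamma$ is constant on $U_R$, and we normalize it to 1. For a given
$\Gamma$, the function $g_\Gamma$ is determined by the labels on $U_1$, so there
are at most $4^{27|\Gamma|}$ possibilities.

Say that $\Gamma$ is {\em near} $Q$ if all its blocks are within distance
$2R|\Gamma|$ of $Q$. At most $C^n$ linked sets of $n$ blocks are near a given
block. We claim:
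\begin{quote}
$(*)$ If no contour is near $Q_1$ or $Q_2$, then both blocks are good and have
the same label.
\end{quote}
They are good because a bad block is near its own contour. Multiplying
$\gamma(Q)\gamma(Q')$ along a path gives
$\gamma(Q_1)\gamma(Q_2)=\prod_\Gamma g_\Gamma(Q_1)g_\Gamma(Q_2)$. If the labels
differ, some contour $\Gamma$ therefore meets every path from $Q_1$ to $Q_2$.
If the smallest box containing $\Gamma$ spans the cube in some direction,
$\Gamma$ is near every block. Otherwise the complement of that box is connected,
so the box contains $Q_1$ or $Q_2$. This proves $(*)$.

(iv) {\em Removal of a contour.} Let $\Gamma$ be a contour of $\mathbf n$, and
put $f(r)=\sum_{Q\in U_r}\ep_Q$. For a site in a block $Q\notin\Gamma$, let
$\tilde{\mathbf n}_i=g_\Gamma(Q)\mathbf n_i$. This is unambiguous, since blocks
that share a site are adjacent. By Eq.~(\ref{point}),
$|\tilde{\mathbf n}_i-\mathbf n_i^*|\le C\sqrt{\ep_Q}$ for
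$Q\in U_R\setminus\Gamma$.

Take $3\le r\le R-3$. Let $\lambda_i$ be the distance along the chain from $i$
to the sites of $U_r$, divided by $\xi$ and capped at 1. (Put $\lambda_i=1$ if
the chain has no such site.) Define $\hat{\mathbf n}_i$ as the unit vector along
\[
\mathbf n_i^*+\lambda_i(\tilde{\mathbf n}_i-\mathbf n_i^*).
\]
It equals $\mathbf n_i^*$ on $U_r$ and $\tilde{\mathbf n}_i$ off the sites of
$U_{r+1}$. In between, the displayed vector has length at least $1/2$ because
$\kappa$ is small, so the normalization is a Lipschitz map.

Let $\hat\ep_Q$ be the block energies of $\hat{\mathbf n}$. They vanish on
$U_{r-1}$. Outside $U_{r+2}$, both $\ep_Q$ and $\nu_Q$ are unchanged, by
symmetry. In each remaining block, every rung and every interchain bond costs at
most $CJ_c\max|\tilde{\mathbf n}-\mathbf n^*|^2$, the maximum being over $Q$ and
its neighbors. On a chain bond,
\[
|\hat{\mathbf n}_i-\hat{\mathbf n}_{i'}|\le C|\mathbf n_i-\mathbf n_{i'}|
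+C\xi^{-1}\max|\tilde{\mathbf n}-\mathbf n^*|.
\]
Since $J_F\le CJ_c\xi^2$, the energy $\hat\ep_Q$ is at most a constant times the
sum of $\ep_{Q'}$ within distance 1 of $Q$. Hence
\begin{equation}
\sum_{Q\in U_{r+2}}\hat\ep_Q\le C_1\,[f(r+3)-f(r-2)],
\label{collar}
\end{equation}
with $C_1$ independent of $R$.

We now choose $R=5m+1$, with $m$ so large that
$[1+1/(6C_1)]^m>1+27(2R+1)^3$. The definition of bad blocks gives
$f(1)\ge\kappa|\Gamma|/27$, and therefore
\[
f(R)\le f(1)+\kappa(2R+1)^3|\Gamma|\le[1+27(2R+1)^3]f(1).
\]
So $f$ cannot grow by the factor $1+1/(6C_1)$ at every step of the sequence
$1,6,\dots,R$. For some $r$, the right side of Eq.~(\ref{collar}) is thus at
most $f(r-2)/6$. For this $r$, Eqs.~(\ref{split}) and (\ref{noise}) give
\[
\frac{H(\mathbf n)-H(\hat{\mathbf n})}{J_c\xi}
\ge\frac{f(r+2)}2-\frac{f(r-2)}4-C_2\sum_{Q\in U_R}h_Q
\ge\frac{\kappa|\Gamma|}{108}-C_2\sum_{Q\in U_R}h_Q .
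\]
Call a linked set {\em regular} if $C_2\sum_{U_R}h_Q\le\kappa|\Gamma|/216$. This
property depends on the holes only. Removing a regular contour lowers the energy
by at least
\begin{equation}
\Delta_\Gamma=J_c\xi\kappa|\Gamma|/216 .
\label{gain}
\end{equation}
In particular, a ground state has no regular contour.

(v) {\em Irregular sets are rare.} We show that for every block $Q$,
\begin{equation}
\E h_Q\le C\eta,\qquad
\Pr(\text{an irregular linked set is near }Q)\le C\eta .
\label{rare}
\end{equation}

In case (a), let $d'_Q$ be defined like $d_Q$, with $\rho_e-\E\rho_e$ in place
of $\rho_e-p$. Then $d_Q\le d_Q'+1/\xi$. The maximal Bernstein
inequality~\cite{Freedman75} concerns independent centered terms of modulus at
most 1 and total variance at most $V$. It states that some partial sum reaches
modulus $y$ with probability at most $2\exp[-y^2/(2V+2y/3)]$. With $V=1/\eta$,
the variable $h'=\min(d_Q'^2,d_Q')$ obeys $\Pr(h'\ge v)\le2e^{-3v/(8\eta)}$. It
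follows that $\E e^{h'/(8\eta)}\le2$. Since $h_Q\le4h'+4/\xi^2$, we get
$\E e^{h_Q/(32\eta)}\le3$. Jensen's inequality now gives the first bound. The
$h_Q$ are independent, so a given $\Gamma$ is irregular with probability at most
$3^{|U_R|}e^{-c|\Gamma|/\eta}$. Summing over the sets near $Q$ gives
$Ce^{-c/\eta}$, and hence the second bound.

In case (b), $h_Q\le1/p$. Hoeffding's inequality~\cite{Freedman75} bounds the
probability that a sum of $n$ independent 0--1 variables deviates from its mean
by more than $y$ by $2e^{-2y^2/n}$. This gives
$\Pr(h_Q>v)\le4e^{-4p^2\ell v}$, and hence the first bound. For the second we
count as for greedy lattice animals~\cite{Cox93}. Cut each row into {\em
strings} of $\ell/2$ blocks. Call a string {\em spoiled} if one of its blocks has
$h_Q>v_0$, where $C_2v_0(2R+1)^3=\kappa/432$. This has probability at most
$P_0=2\ell e^{-c\ell}$. Strings that are not consecutive in a row are
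independent, so $K$ given strings are all spoiled with probability at most
$P_0^{K/2}$.

If $\Gamma$ is irregular, $U_R$ meets at least $K=\lceil c|\Gamma|/\ell\rceil$
spoiled strings. Choose a block of $U_R$ in each of $K$ of them. If $\Gamma$ is
near $Q$, a walk from $Q$ of length at most $C|\Gamma|\le C\ell K$ visits all the
chosen blocks. The number of lists of $K$ lattice displacements with that total
length is at most $(C\ell)^{3K}$. The probability in Eq.~(\ref{rare}) is thus at
most $\sum_{K\ge1}[(C\ell)^3P_0^{1/2}]^K\le C/\ell$.

(vi) {\em Positive temperature.} We use the normalized measure on each sphere.
The energy is Lipschitz in each spin, with a constant $\Lambda\le CJ_F$. Put
$u=T/(T+\Lambda)$. A spherical cap of chord radius $u$ has measure $u^2/4$. For
a set $W$ of sites, let $F$ be the minimum of $H$ over the spins in $W$ with the
other spins fixed. Integrating over caps around a minimizer gives
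\begin{equation}
\int e^{-H/T}\prod_{i\in W}d\mathbf n_i\ge e^{-F/T}\Big(\frac{u^2}{4e}\Big)^{|W|}
\ge e^{-(F+CJ_c\tau|W|)/T}.
\label{cap}
\end{equation}

Let $\Gamma$ be regular, and let $W$ be the sites of $U_R$, so that
$|W|\le C\xi|\Gamma|$. Consider the event that $\Gamma$ is a contour with a given
$g_\Gamma$. On this event, step (iv) gives
$H(\mathbf n)\ge F(g_\Gamma\mathbf n_{\rm out})+\Delta_\Gamma$, where
$\mathbf n_{\rm out}$ denotes the spins outside $W$. The map
$\mathbf n_{\rm out}\mapsto g_\Gamma\mathbf n_{\rm out}$ preserves the measure.
By Eq.~(\ref{cap}), the thermal probability that $\Gamma$ is a contour is
therefore at most
\[
4^{27|\Gamma|}\,e^{-(\Delta_\Gamma-CJ_c\tau|W|)/T}\le e^{-cJ_c\xi|\Gamma|/T}
\]
for small $\tau$. The sum over the sets near a given block is at most
$Ce^{-cJ_c/T}\le C\tau$.

(vii) {\em Conclusion.} Take $W$ to be the whole sample in Eq.~(\ref{cap}).
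Jensen's inequality gives $\langle H\rangle-\min H\le CNJ_c\tau$. Since
$\min H\le H(\mathbf n^*)$, Eqs.~(\ref{split}), (\ref{noise}) and (\ref{rare})
yield
\[
L^{-3}\sum_Q\E\langle\ep_Q\rangle\le C(\eta+\tau).
\]
Fix a block $Q_2$ and take $g=\gamma(Q_2)$. By $(*)$ and steps (iv)--(vi), any
block $Q_1$ is good with label $g$, except with joint probability at most
$C(\eta+\tau)$. When it is, $|\mathbf n_i-g\mathbf n_i^*|^2\le C\ep_{Q_1}$ on its
sites. Otherwise this quantity is at most 4. Averaging over $Q_1$ proves
Eq.~(\ref{main}). \hfill$\square$

\medskip

We next ask whether a grouping of the holes could give a larger effect. From now
on the $\rho_e\ge0$ are given numbers with sample average $p$, and no coupling
is assumed large. Let $N_e$ be the number of rungs, and let $\sigma$ refer to
the lower end of a rung. The interplane chirality is
\[
\chi=\frac1{N_e}\sum_e\sigma\,(n^xn'^z-n^zn'^x).
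\]
It equals $\sin\theta$ in a uniformly canted structure.

\smallskip

{\bf Theorem 2.} {\em For every arrangement of the holes and every temperature,
\begin{equation}
\langle\chi^2\rangle^{1/2}\le2s+\Big(\frac T{J_cN_e}\Big)^{1/2},\qquad
\limsup_{L\to\infty}\big\langle(|m_1|+|m_2|)^2\big\rangle\le1+2s .
\label{ceiling}
\end{equation}
This remains true if the in-plane couplings $J_{ii'}$ are replaced by arbitrary
numbers of either sign.}

\smallskip

To prove this, rotate alternate planes in opposite senses about $y$. The
generator is $D\mathbf n_i=\sigma_i(-n_i^z,0,n_i^x)$, and it leaves the in-plane
energy unchanged. On a rung,
\[
D(n^xn'^x)=D(n^zn'^z)=\sigma(n^xn'^z-n^zn'^x),\qquad|D\mathbf a|\le|\mathbf b|\le1 .
\]
Hence the exchange energy has derivative $2J_cN_e\chi$, while the hole energy
changes at a rate of at most $tpN_e=4J_csN_e$. In a ground state neither sense
of rotation lowers $H$, so $|\chi|\le2s$. For $T>0$, integration by parts gives
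$\langle\chi\,DH\rangle=T\langle D\chi\rangle$, and $|D\chi|\le2$. Therefore
\[
\langle\chi^2\rangle\le2s\langle\chi^2\rangle^{1/2}+T/(J_cN_e),
\]
which gives the first bound.

For the second, write $\mathbf n_i=(\sigma_im_1,0,m_2)+\mathbf v_i$. Then
$\sum_i\sigma_iv_i^x=\sum_iv_i^z=0$, and the mean of $|\mathbf v_i|^2$ is
$1-m_1^2-m_2^2$. The terms of $\chi$ linear in $\mathbf v$ cancel, up to $O(1/L)$
from the outer planes. It follows that
\[
|\chi-2m_1m_2|\le1-m_1^2-m_2^2+O(1/L),
\]
and so $(|m_1|+|m_2|)^2\le1+|\chi|+O(1/L)$. \hfill$\square$

\medskip

For the sub-structures suggested by electron diffraction~\cite{Barnabe98} we can
say more. Sheets parallel to $(0\;1\;0)$, and columns along $c$, repeat the same
hole pattern in every bilayer.

\smallskip

{\bf Theorem 3.} {\em Suppose that $\rho_e=\rho_{jk}$ is independent of $q$ and
is not constant. Then every ground state is, up to an element of $G$, of the
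form $\mathbf n_i=(\sigma_i\cos\phi_{jk},0,\sin\phi_{jk})$ with
$0<\phi_{jk}<\pi/2$. Moreover,}
\begin{equation}
0<|m_2|<s .
\label{sheets}
\end{equation}

\smallskip

In the proof, $i$ runs over the $N_0$ sites of one plane. In a bilayer, write
$|\mathbf a_i|=\sin\phi_i$ and $|\mathbf b_i|=\cos\phi_i$ with
$0\le\phi_i\le\pi/2$. Its in-plane energy is
$\frac12\sum J_{ii'}(|\mathbf a_i-\mathbf a_{i'}|^2+|\mathbf b_i-\mathbf b_{i'}|^2)$.
By the triangle inequality and Eq.~(\ref{w}), its total energy is at least
$\Phi-N_0J_x$, where
\[
\Phi=\sum_{\langle ii'\rangle}J_{ii'}[1-\cos(\phi_i-\phi_{i'})]
+\sum_i(2J_c\sin^2\phi_i-t\rho_i\sin\phi_i).
\]
The stated configuration attains this bound in all bilayers at once. So in a
ground state every bilayer minimizes $\Phi$, with
$\mathbf a\parallel\hat{\mathbf z}$, $\mathbf b\parallel\hat{\mathbf x}$ and
equality in the triangle inequalities. Now
\begin{equation}
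\frac{\partial\Phi}{\partial\phi_i}=\sum_{i'}J_{ii'}\sin(\phi_i-\phi_{i'})
+(4J_c\sin\phi_i-t\rho_i)\cos\phi_i .
\label{EL}
\end{equation}
If a minimizer has $\phi_i=0$, this derivative must be nonnegative. That forces
$\phi=0$ on the neighbors of $i$, and hence everywhere. Likewise $\phi_i=\pi/2$
forces $\phi=\pi/2$ everywhere. Both are impossible, because among constant
functions $\Phi$ is smallest at $\sin\phi=s$. Thus $0<\phi_i<\pi/2$.

Equality in the triangle inequalities now fixes the signs of $a_z$ and $b_x$
throughout a bilayer. Consecutive bilayers share a plane, so they have the same
$\phi$ and the same $g$. Finally, set Eq.~(\ref{EL}) to zero, divide by
$\cos\phi_i$ and sum over $i$:
\[
|m_2|=s-\frac1{4J_cN_0}\sum_{\langle ii'\rangle}J_{ii'}\sin(\phi_i-\phi_{i'})
(\sec\phi_i-\sec\phi_{i'}).
\]
Every term of the last sum is nonnegative. They all vanish only if $\phi$ is
constant, and by Eq.~(\ref{EL}) that would make $\rho$ constant. \hfill$\square$

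\medskip

Taken together, these results change the reading of the neutron data. Theorem 1
shows that independent holes can give a coherent canted structure, in which both
families of peaks belong to a single phase. Its proof uses the hole positions
only through Eq.~(\ref{rare}). That condition also holds for evenly spaced
sheets crossing stiff chains, for which $d_Q\le\eta$. In this limit random holes
and ordered sheets give the same magnetic amplitudes.

Nor is there much to gain by grouping. In the limit of Theorem 1, random holes
give $\sin\theta=2s\sqrt{1-s^2}$. By Theorem 2, no arrangement gives a fully
ordered canted structure with $\sin\theta>2s$. Take the values of $s$ for which
random holes yield $150^\circ$ and $130^\circ$. On the branch
$\theta\ge90^\circ$, no rearrangement can then go below about $149^\circ$ and
$122^\circ$, respectively. By Theorem 3, sheets and columns always give a
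pseudo-CE amplitude smaller than $s$.

Table~\ref{Tab1} compares the law $\cos(\theta/2)=t\delta/2J_c$ with the
published refinements. The single value $t/4J_c=5.5$ reproduces both quoted
angles within $5^\circ$. The moment components tabulated in
Ref.~\cite{Frontera00} imply a larger canting for $\delta=0.04$ than the quoted
angle does. They give a ratio $m_z/|\mathbf m|$ that doubles when $\delta$
doubles, as the law requires, with a slope between 6 and 7. Given the
uncertainty in $\delta$, this shows consistency and is not a precise test.

The scope of these statements is limited in three ways. First, they concern the
classical Hamiltonian (\ref{H}), whose holes are shared between planes, unlike
the self-trapped holes of Ref.~\cite{Cepas06}. Only Theorem 2 allows the holes
to reverse in-plane couplings. Second, Theorem 1 is asymptotic and its constants
are not optimized. The chain coupling is the dominant one in the CE
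phase~\cite{Ewings16}, but case (a) needs $J_F/J_c\gg p^{-2}\approx150$ at
$\delta=0.04$, which is not realistic. Case (b) admits realistic exchange
constants but needs well extended holes. Theorem 1 is therefore a counterexample
to the inference from canting to grouping, and not a quantitative calculation
for the two samples. Third, we do not address the ordering temperatures or the
incommensurability of the CO. The latter remains independent evidence for a
charge sub-structure at $\delta=0.04$.

In summary, we have proved that randomly placed bound holes can turn the CE
structure into a long-range ordered canted structure, with $\cos(\theta/2)$
proportional to $\delta$, in the ground state and at low temperature. For all
couplings, the number of holes sets an upper bound on the interplane chirality,
and the random arrangement nearly reaches it in the limits treated here. Holes
stacked in sheets or columns fall short of the linear law. The strong $\delta$
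dependence of the magnetic structure of $Nd_{0.5}Ca_{0.5}MnO_{3+\delta}$ thus
does not require the holes to be grouped.

\begin{table}[h]
\caption{Results of Ref.~\cite{Frontera00} compared with Eq.~(\ref{law}). The
ratios $m_z/|\mathbf m|$ are calculated from the moment components in Table II
of that paper. In a uniformly canted structure they equal $\cos(\theta/2)$.}
\label{Tab1}
\begin{ruledtabular}
\begin{tabular}{lcc}
&$\delta=0.02(1)$&$\delta=0.04(1)$\\ \hline
$p=2\delta$&0.04(2)&0.08(2)\\
quoted $\theta$&$150^\circ$&$130^\circ$\\
$\cos(\theta/2)$&0.26&0.42\\
$\theta$ from Eq.~(\ref{law}) with $t/4J_c=5.5$&$155^\circ$&$128^\circ$\\
$m_z/|\mathbf m|$ for $Mn^{+3}$&0.25&0.51\\
$m_z/|\mathbf m|$ for $Mn^{+4}$&0.28&0.56
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
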